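\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pcal}{\mathcal{P}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Nonlinear descent by shortening graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Whang's structure theorem for integral points on relative $\SL_2$-character varieties of surfaces. One cut-and-paste argument, which uses only slim triangles, replaces the harmonic maps and systolic inequalities.
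\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect:1}

\subsection{\unskip}\label{sect:1.1}
Let $\Sigma$ be a compact connected oriented surface, with genus $g$ and $n$ boundary curves, and assume that $d=3g+n-3$ is positive. For $k\in\CC^n$, the characters of representations $\pi_1\Sigma\to\SL_2(\CC)$ with boundary traces $k$ form an affine variety $X_k$, on which the pure mapping class group $\Gamma$ acts. When $k\in\Z^n$, this action preserves the set $X_k(\Z)$ of integer-valued characters.

A variety, possibly reducible, is \emph{parabolic} if it is covered by images of nonconstant morphisms from $\A^1$. A point of $X_k$ is \emph{degenerate} if some parabolic subvariety contains it. Our purpose is to give a short proof of the main theorem of \cite{W1}.

\begin{theorem}[Whang]\label{main}
The following statements hold.
\begin{enumerate}
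\item For $k\in\Z^n$, the group $\Gamma$ has only finitely many orbits on the set of nondegenerate points of $X_k(\Z)$.
\item For $k\in\CC^n$, the set of degenerate points of $X_k$ equals $\Gamma\cdot Z$ for some parabolic closed subvariety $Z\subsetneq X_k$.
\end{enumerate}
\end{theorem}

For the one-holed torus, $X_k$ is the cubic surface $x^2+y^2+z^2-xyz-2=k$, and the descent behind (1) goes back to Markoff \cite{Markoff}. See \cite{GS} for the arithmetic of these surfaces.

\subsection{Main results}\label{sect:1.2}
The central step in \cite{W1} is to find a pants decomposition along which a given representation has bounded traces. This is needed twice: over $\CC$ for part (1), and over a function field for part (2). Over $\CC$, Whang solves a Dirichlet problem for equivariant harmonic maps to $\HH^3$, bounds their area by a curvature computation, and applies systolic inequalities of Gromov and of Balacheff--Parlier--Sabourau. Over a function field, he applies the same inequalities to metrics built from a map to a tree.

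In Section \ref{sect:3} we prove one statement that covers both cases. A geodesic metric space is \emph{$\delta$-hyperbolic} if each side of each geodesic triangle lies within distance $\delta$ of the union of the other two. Put $N=6g+3n-3$.

\begin{theorem}\label{short}
Let $\pi_1\Sigma$ act by isometries on a $\delta$-hyperbolic space, where $\delta>0$. Suppose that $B\geq4N\delta$ and that every boundary curve has translation length less than $B$. Then $\Sigma$ has a pants decomposition whose curves all have translation length less than $(2N)^dB$.
\end{theorem}

The idea is to take a nearly shortest graph that cuts $\Sigma$ into a polygon. The midpoint of a long side is close to some other side. This must be the side to which it is glued, since otherwise the graph could be shortened, and so a short closed curve crosses it. If there is no long side, the graph itself carries a short curve. Applying the theorem to $\HH^3$ and to a tree recovers \cite[Theorems 1.2 and 1.3]{W1} in the following form.

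\begin{corollary}\label{traces}
Let $\rho:\pi_1\Sigma\to\SL_2(K)$ be a representation over a field $K$.
\begin{enumerate}
\item If $K=\CC$ and the boundary traces have absolute value at most $T\geq0$, then the traces along some pants decomposition are bounded in terms of $g$, $n$ and $T$ alone.
\item If the boundary traces lie in the valuation ring of a discrete valuation on $K$, then so do the traces along some pants decomposition.
\end{enumerate}
\end{corollary}

It remains to understand the characters with prescribed traces along a pants decomposition. For this step, and for part (2) of Theorem \ref{main}, the paper \cite{W1} refers to its companion \cite{W2}. In Section \ref{sect:4} we prove what is needed by computing with $2\times2$ matrices, without induction on the surface, and deduce Theorem \ref{main}. We use no result of \cite{W1} or \cite{W2}. The facts that we quote are listed in Section \ref{sect:2}. Section \ref{sect:5} records two byproducts.

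\subsection{Remarks on earlier work}\label{sect:1.3}
The plan of first bounding the traces along a pants decomposition and then applying Dehn twists is Whang's \cite[Section 4.1]{W1}. So are the description of $Z$ and the use of a valuation at infinity to control morphisms from $\A^1$ \cite{W2}. Our unipotent deformations are of the kind used in \cite{W2} and \cite[Section 5.2]{W1}. The functions $u_i^\pm$ of Section \ref{sect:4.2} are a form of the classical twist coordinates; compare Goldman \cite{Goldman1}. Whang gives a second route to part (1) through a compactness criterion \cite[Theorem 1.4]{W1}, which we neither need nor reprove.

For Fuchsian representations, Corollary \ref{traces}(1) is Bers's theorem \cite{Bers}. Other representations can be reduced to Fuchsian ones by domination theorems, due to Deroin--Tholozan \cite{DT} for closed surfaces and to Gupta--Su \cite{GuptaSu} for punctured ones; see also Martin-Baillon \cite{MB}. We use neither domination nor Bers's theorem.

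The result closest to Theorem \ref{short} that we know is due to Barnard \cite{Barnard}. He bounds a standard generating set for a closed surface group acting on a $\delta$-hyperbolic space with positive injectivity radius. Here we must allow boundary, and the injectivity radius may vanish. The ingredients of our proof also have precedents. White \cite{White} found short loops in hyperbolic three-manifolds by shortening graphs that carry the fundamental group. Exchanging part of an edge for a chord of the complementary polygon is the move used by Erickson and Har-Peled \cite[Section 4]{EH} to study shortest cut graphs on polyhedral surfaces. Related cutting arguments occur in the theory of quadratic equations in groups \cite{Olshanskii}. Our contribution is to carry out this exchange with lengths measured through an arbitrary action, under a constraint at the boundary, and to base the whole of Theorem \ref{main} on it.

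\section{Background}\label{sect:2}

\subsection{Surfaces}\label{sect:2.1}
Curves are simple and closed. A curve in the interior of $\Sigma$ is \emph{essential} if it cuts off neither a disk nor an annulus. We write $\Sigma|Q$ for the result of cutting along a union $Q$ of disjoint curves. A \emph{pants decomposition} is a union $P=a_1\sqcup\dots\sqcup a_d$ of $d$ disjoint, pairwise nonisotopic essential curves. The components of $\Sigma|P$ are three-holed spheres, called the \emph{pants} of $P$. There are only finitely many ways to glue these together, so pants decompositions fall into finitely many $\Gamma$-orbits up to isotopy (see \cite[Section 1.3]{FM}). Fix a set $\Pcal$ of representatives. Unless $(g,n)=(1,1)$, some member of $\Pcal$ contains a separating curve.

\subsection{Character varieties}\label{sect:2.2}
Let $X=\Hom(\pi_1\Sigma,\SL_2)/\!/\SL_2$, taken over $\CC$. Each $\gamma\in\pi_1\Sigma$ gives a regular function $\tr_\gamma$ on $X$, and $X_k\subseteq X$ is cut out by the boundary traces. We use the same letter for a representation, its local system and its point in $X$. We quote three facts.

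\begin{enumerate}
\item[(F1)] The map $\Hom(\pi_1\Sigma,\SL_2)\to X$ is surjective, and points of $X$ correspond to characters. A representation with the same character as an irreducible one is conjugate to it \cite[Section 1]{CS}.
\item[(F2)] For a free group $\langle\alpha,\beta\rangle$, the functions $(x,y,z)=(\tr_\alpha,\tr_\beta,\tr_{\alpha\beta})$ identify the character variety with $\A^3$. A representation is reducible exactly when
\[
\Delta(x,y,z)=x^2+y^2+z^2-xyz-4=\tr_{[\alpha,\beta]}-2
\]
vanishes; otherwise it is determined up to conjugacy by $(x,y,z)$. This is due to Vogt and Fricke; see \cite{Goldman2}. For a three-holed sphere, we may take $x,y,z$ to be the boundary traces.
\item[(F3)] The variety $X_k$ is irreducible; see \cite{RBC} for $n=0$ and \cite[Theorem 1.1]{W3} for $n\geq1$. We use this only to see that a finite union of proper closed subvarieties is proper.
\end{enumerate}

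By a \emph{line} we mean the image of a nonconstant morphism $\A^1\to X_k$. Such a morphism is finite, so a line is a closed subvariety. Thus a point is degenerate if and only if it lies on a line.

\subsection{Gluing and twisting}\label{sect:2.3}
A local system on $\Sigma$ amounts to a local system on $\Sigma|Q$ together with, for each curve $a$ of $Q$, a gluing isomorphism between its restrictions to the two copies of $a$. Let $\alpha$ be a loop along $a$. If $U\in\SL_2(\CC)$ commutes with $\rho(\alpha)$, we may \emph{twist} $\rho$ along $a$ by composing the gluing isomorphism with $U$. In terms of representations, this means the following.
\begin{itemize}
\item If $\Sigma|a=S\sqcup S'$, then $\pi_1\Sigma=\pi_1S*_{\langle\alpha\rangle}\pi_1S'$. We keep $\rho|S$ and conjugate $\rho|S'$ by $U$.
\item If $S=\Sigma|a$ is connected, then $\pi_1\Sigma=\langle\pi_1S,\beta\mid\beta^{-1}\alpha\beta=\alpha'\rangle$, where $\alpha'$ goes around the other copy of $a$. We keep $\rho|S$ and replace $\rho(\beta)$ by $U\rho(\beta)$.
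\end{itemize}
The choices $U=\rho(\alpha)^{\pm1}$ give the action of the Dehn twist about $a$ and its inverse.

\subsection{Hyperbolic spaces}\label{sect:2.4}
In a $\delta$-hyperbolic space, each side of a geodesic polygon with $m\geq3$ sides lies within $(m-2)\delta$ of the union of the others. This follows by induction on cutting off a triangle. The \emph{translation length} of an isometry $h$ is $\ell(h)=\inf_x\dist(x,hx)$. It is invariant under conjugation and inversion, so an action of $\pi_1\Sigma$ assigns a translation length $\ell(a)$ to each curve $a$. We need two standard examples.
\begin{itemize}
\item The space $\HH^3$ is $1$-hyperbolic. If $h\in\SL_2(\CC)$ has eigenvalues $\lambda^{\pm1}$ with $|\lambda|\geq1$, then $\ell(h)=2\log|\lambda|$.
\item A tree is $\delta$-hyperbolic for every $\delta>0$. Given a discrete valuation $v$ on $K$ with value group $\Z$, the group $\SL_2(K)$ acts on its Bruhat--Tits tree with $\ell(h)=2\max\{0,-v(\tr h)\}$; see \cite[Section II.3]{MS}.
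\end{itemize}

\section{Short curves}\label{sect:3}
In this section we prove Theorem \ref{short} and Corollary \ref{traces}. Let $\pi_1\Sigma$ act on a $\delta$-hyperbolic space $H$, and let $B$ be as in Theorem \ref{short}.

\subsection{Cut graphs}\label{sect:3.1}
A \emph{cut graph} is a finite embedded graph $G\subset\Sigma$ such that $G$ contains $\partial\Sigma$, the complement $\Sigma\setminus G$ is an open disk, and every vertex has valence at least $3$. It is necessarily connected. Edges not contained in $\partial\Sigma$ are called \emph{interior}. If $G$ has $V$ vertices and $E$ edges, then $V-E+1=\chi(\Sigma)$ and $3V\leq2E$. Hence
\[
E\leq3-3\chi(\Sigma)=N.
\]

Let $\widetilde G$ be the preimage of $G$ in the universal cover $\widetilde\Sigma$. A \emph{realization} of $G$ is a continuous equivariant map $f:\widetilde G\to H$ that sends each edge monotonically onto a geodesic segment, possibly a point. Since $\pi_1\Sigma$ acts freely on $\widetilde G$, we may prescribe $f$ arbitrarily on one lift of each vertex. For an edge $e$, or a subarc of an edge, let $|e|$ be the length of the image of a lift of $e$.

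Call $(G,f)$ \emph{admissible} if every boundary curve has total length at most $B$. Such pairs exist. Indeed, take the standard cut graph, made of $\partial\Sigma$, of $2g$ loops at a base point, and of one arc from the base point to each boundary curve. Send a lift of each boundary vertex to a point that the corresponding boundary element moves by less than $B$.

Let $L(G,f)$ be the total length of the interior edges. Fix an admissible pair for which $L$ exceeds its infimum by less than $\delta$. Thus
\begin{equation}\label{minimal}
L(G',f')>L(G,f)-\delta\qquad\text{for every admissible }(G',f').
\end{equation}

\subsection{Long edges}\label{sect:3.2}
The following lemma is the main point of the paper.

\begin{lemma}\label{long}
If an interior edge $e$ of $G$ has $|e|\geq B$, then there is an essential curve $a$ with $\ell(a)<B$.
\end{lemma}

\begin{proof}
Cutting $\Sigma$ along $G$ gives a polygon $D$ with at most $2N$ sides. Lift the map $D\to\Sigma$ to $\widetilde\Sigma$, so that $f$ maps $\partial D$ to a geodesic polygon in $H$. The edge $e$ gives two sides $e_+,e_-$ of $D$, and its midpoint $p$ gives points $p_\pm\in e_\pm$. By Section \ref{sect:2.4}, some point $q$ on a side other than $e_+$ satisfies
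\[
\dist(f(p_+),f(q))\leq(2N-2)\delta\leq B/2-2\delta.
\]
This is less than $|e|/2$, so $q$ is not an endpoint of $e_+$. Draw a chord $\eta$ of $D$ from $p_+$ to $q$, and extend $f$ over it by a geodesic. Then $|\eta|\leq B/2-2\delta$.

\smallskip
\emph{Step 1. We have $\dist(f(p_+),f(p_-))<B$.}
We may assume $q\neq p_-$. The chord divides $D$ into two disks. There is an arc $e'\subset e$, starting at $p$, whose two copies lie in different disks (Figure \ref{fig}):
\begin{enumerate}
\item[(i)] If $q$ is not in the interior of $e_-$, then $e_-$ lies in one of the disks. Let $e'$ be the half of $e$ whose copy in $e_+$ lies in the other.
\item[(ii)] If $q$ is in the interior of $e_-$, let $e'$ be the arc from $p$ to the image of $q$. Its copies lie in different disks because $\Sigma$ is oriented, so that $\partial D$ runs over $e$ once in each direction.
\end{enumerate}

\begin{figure}[ht]
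\centering
\begin{tikzpicture}[scale=0.95]
\foreach \x in {0,6}{
\begin{scope}[xshift=\x cm]
\draw (0,0)--(4,0) (0,1.6)--(4,1.6);
\draw[dotted] (0,0)--(0,1.6) (4,0)--(4,1.6);
\node[below] at (0.5,0) {$e_+$};
\node[above] at (0.5,1.6) {$e_-$};
\fill (2,0) circle (2pt) node[below] {$p_+$};
\fill (2,1.6) circle (2pt) node[above] {$p_-$};
\end{scope}}
\draw[line width=2pt] (2,0)--(4,0) (2,1.6)--(4,1.6);
\draw[dashed] (2,0)--(4,0.9) node[midway,above] {$\eta$};
\fill (4,0.9) circle (2pt) node[right] {$q$};
\node at (0.7,0.8) {(i)};
\draw[line width=2pt] (8,0)--(9.1,0) (8,1.6)--(9.1,1.6);
\draw[dashed] (8,0)--(9.1,1.6) node[midway,right] {$\eta$};
\fill (9.1,1.6) circle (2pt) node[above] {$q$};
\node at (6.7,0.8) {(ii)};
\end{tikzpicture}
\caption{The polygon $D$, with the two copies of $e'$ in bold.}
\label{fig}
\end{figure}

Add $\eta$ to $G$ and delete the interior of $e'$. The new complement consists of two disks glued along one arc, so it is a disk. The two endpoints of $e'$ are distinct and have valence at least $3$ in $G\cup\eta$, so all valences remain at least $2$. Erase the vertices of valence $2$ and straighten $f$ on the merged edges, which increases no length. We obtain an admissible pair with
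\[
L(G',f')\leq L(G,f)+|\eta|-|e'|.
\]
By \eqref{minimal}, we have $|e'|<|\eta|+\delta<B/2\leq|e|/2$. This excludes (i). In case (ii) it gives $\dist(f(p_+),f(p_-))\leq|\eta|+|e'|<B$, as claimed.

A chord of $D$ from $p_+$ to $p_-$ closes up to a curve $a\subset\Sigma$ that crosses $G$ just once, at $p$. The associated deck transformation takes $p_+$ to $p_-$, so $\ell(a)<B$.

\smallskip
\emph{Step 2. The curve $a$ is essential.}
Suppose that $a$ cuts off a disk or annulus $A$. Exactly one endpoint $v$ of $e$ lies in $A$. Let $G_0$ be the graph formed by the vertices and whole edges of $G$ in $A$. The rest of $A$ consists of the point $p$, two open arcs (half of $e$, and $a\setminus\{p\}$), and one open disk. Therefore
\[
0\leq\chi(A)=\chi(G_0)=\sum_{w}\Bigl(1-\tfrac12\val_{G_0}(w)\Bigr),
\]
where $w$ runs over the vertices of $G_0$. Here $v$ has valence at least $2$, and any other vertex has valence at least $3$. It follows that $G_0$ is a single loop $c$ at $v$. So $A$ is an annulus, and $c$ is the boundary curve of $\Sigma$ that it contains.

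Now $e_+,c,e_-$ are consecutive sides of $D$. Redefine $f$ at the corner between $e_+$ and $c$ to be $f(p_+)$, extend equivariantly, and straighten $c$ and $e$. The corner between $c$ and $e_-$ is then sent to $f(p_-)$, so the new pair is admissible by Step 1. The length of $e$ is halved, and no other interior edge changes. Thus $L$ drops by $|e|/2>\delta$, contradicting \eqref{minimal}.
\end{proof}

\subsection{Proofs of Theorem \ref{short} and Corollary \ref{traces}}\label{sect:3.3}

\begin{proof}[Proof of Theorem \ref{short}]
We first find one essential curve with $\ell<2NB$. By Lemma \ref{long}, we may assume that all interior edges are shorter than $B$, so that $G$ has total length less than $NB$. It is then enough to find an essential curve homotopic to a loop in $G$ that uses each edge at most twice.

If $n\leq1$, then $g\geq1$. Since $H_1(G)\to H_1(\Sigma)$ is onto, some simple cycle of $G$ is nonzero in $H_1(\Sigma)$. Pushed into the interior it is essential, because $\partial\Sigma$ is null-homologous. If $n\geq2$, take a path in $G$ that joins two different boundary curves and has as few edges as possible. A regular neighborhood of the path and these two curves is a three-holed sphere. Its third boundary curve is essential, since the other side has Euler characteristic $3-2g-n<0$.

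Now iterate. Suppose that we have $j<d$ disjoint, pairwise nonisotopic essential curves with $\ell<(2N)^jB$. Some component $S$ of the surface cut along them is not a three-holed sphere. We have $\chi(\Sigma)\leq\chi(S)<0$, so the constant $3-3\chi(S)$ attached to $S$ is at most $N$. Applying the above to $S$, with $(2N)^jB$ in place of $B$, gives one more curve, with $\ell<(2N)^{j+1}B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{traces}]
(1) For the action on $\HH^3$, Section \ref{sect:2.4} gives
\[
e^{\ell(h)/2}-1\leq|\tr h|\leq e^{\ell(h)/2}+1.
\]
Apply Theorem \ref{short} with $\delta=1$ and $B=4N+2\log(1+T)$.

(2) On the Bruhat--Tits tree, the boundary curves have $\ell=0$. Apply Theorem \ref{short} with $B=4N\delta$ and with $\delta$ so small that $(2N)^dB<1$. Translation lengths are integers, so the resulting curves have $\ell=0$. Their traces therefore lie in the valuation ring.
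\end{proof}

\section{Fibers of the trace map}\label{sect:4}

\subsection{Overview}\label{sect:4.1}
Fix $k\in\CC^n$ and a pants decomposition $P=a_1\sqcup\dots\sqcup a_d$. The traces along $P$ define a morphism $\tr_P:X_k\to\A^d$, whose fiber over $t=(t_1,\dots,t_d)$ we denote by $F_t$. The boundary traces of each pants $Y$ are among the $t_i$ and $k_j$. Substituting them into $\Delta$ gives a polynomial $\Delta_Y(t)$. Put
\[
R_P(t)=\prod_{i=1}^d(t_i^2-4)\prod_Y\Delta_Y(t).
\]
We shall show that the fibers with $R_P(t)\neq0$ contain no lines and only finitely many integral points up to Dehn twists, while all points of the other fibers are degenerate.

We make one exception. If $(g,n,k)=(1,1,2)$, which we call the \emph{exceptional case}, we put $R_P(t)=t^2-4$ instead. In this case take standard generators $\alpha,\beta$ with $\alpha$ along $P$, and write $t=\lambda+\lambda^{-1}$. By (F2), the fiber $F_t$ is the plane conic
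\begin{equation}\label{conic}
(y-\lambda z)(y-\lambda^{-1}z)=4-t^2.
\end{equation}

\subsection{Fibers without lines}\label{sect:4.2}
Write $t_i=\lambda_i+\lambda_i^{-1}$ with $|\lambda_i|\geq1$.

\begin{lemma}\label{units}
If $R_P(t)\neq0$, there are regular functions $u_1^\pm,\dots,u_d^\pm$ on $F_t$ with the following properties.
\begin{enumerate}
\item[\textup{(a)}] Each product $u_i^+u_i^-$ is a nonzero constant.
\item[\textup{(b)}] The map $(u_1^+,\dots,u_d^+)$ has finite fibers.
\item[\textup{(c)}] The Dehn twist about $a_i$, or its inverse, multiplies $u_i^+$ by $\lambda_i^2$ and fixes $u_j^+$ for $j\neq i$.
\item[\textup{(d)}] At each integral point, $u_i^\pm=m+\lambda_i^{\pm1}m'$ for some $m,m'\in\Z$ independent of the sign.
\end{enumerate}
\end{lemma}

\begin{proof}
In the exceptional case take $u^\pm=(y-\lambda^{\pm1}z)^2$. The twist $(y,z)\mapsto(z,tz-y)$ multiplies $y-\lambda z$ by $\lambda$, which gives (c). The rest follows from \eqref{conic} and $\lambda^{\pm2}=t\lambda^{\pm1}-1$.

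In all other cases, every $\rho\in F_t$ is irreducible on each pants. Fix $i$, write $\lambda=\lambda_i$, and let $\alpha$ be a loop along $a_i$. Let $Y,Y'$ be the pants on its two sides, which may coincide. Choose loops $\gamma$ in $Y$ and $\gamma'$ in $Y'$, based at the two copies of the base point of $\alpha$, so that $\pi_1Y=\langle\alpha,\gamma\rangle$ and $\pi_1Y'=\langle\alpha,\gamma'\rangle$. Define
\begin{align*}
u_i^\pm(\rho)&=\tr\bigl((\rho(\alpha)-\lambda^{\mp1})\,\rho(\gamma)\,(\rho(\alpha)-\lambda^{\pm1})\,\rho(\gamma')\bigr)\\
&=\bigl(\tr_{\alpha\gamma\alpha\gamma'}+\tr_{\gamma\gamma'}-\lambda^{\pm1}\tr_{\alpha\gamma\gamma'}-\lambda^{\mp1}\tr_{\gamma\alpha\gamma'}\bigr)(\rho).
\end{align*}
These functions are regular, and they satisfy (d) because $\lambda^{\mp1}=t_i-\lambda^{\pm1}$. In a basis where $\rho(\alpha)=\diag(\lambda,\lambda^{-1})$, we have
\begin{equation}\label{entries}
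u_i^+=(4-t_i^2)\,\rho(\gamma)_{12}\,\rho(\gamma')_{21},\qquad
u_i^-=(4-t_i^2)\,\rho(\gamma)_{21}\,\rho(\gamma')_{12}.
\end{equation}
Neither vanishes, since $\rho|Y$ and $\rho|Y'$ are irreducible.

Fix $\rho\in F_t$. By (F2), any other point of $F_t$ has the same restriction to each pants up to isomorphism, so it differs from $\rho$ only in the gluing. As $t_i\neq\pm2$, it is therefore one of the points $\rho_w$, $w\in(\CC^\times)^d$, obtained by twisting $\rho$ along each $a_i$ by $\diag(w_i^{-1},w_i)$ in the basis above. The loops $\gamma,\gamma'$ stay in their pants, so in \eqref{entries} the only effect of these twists is to conjugate $\rho(\gamma')$ by $\diag(w_i^{-1},w_i)$. Hence
\[
u_i^\pm(\rho_w)=w_i^{\pm2}\,u_i^\pm(\rho).
\]
This proves (a) and (b). It also proves (c), because the Dehn twist about $a_i$ or its inverse multiplies $w_i$ by $\lambda_i$ and fixes the other $w_j$.
\end{proof}

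\begin{proposition}\label{good}
If $R_P(t)\neq0$, then $F_t$ contains no line, and its integral points form finitely many orbits under the Dehn twists about the curves of $P$.
\end{proposition}

\begin{proof}
Along a morphism $\A^1\to F_t$, each $u_i^+$ is a polynomial without zeros, hence constant. By (b), the morphism is constant.

The second claim is proved as for Pell's equation. Take an integral point. If $|t_i|<2$, then $u_i^+$ and $u_i^-$ are complex conjugates by (d), so (a) determines their absolute value. If $|t_i|>2$, use (c) to arrange $1\leq|u_i^+|<\lambda_i^2$; then (a) bounds $u_i^-$. All the $u_i^\pm$ are now bounded independently of the point. Since $\lambda_i\neq\lambda_i^{-1}$, so are the integers $m,m'$ in (d). By (b), this leaves finitely many points.
\end{proof}

\subsection{Fibers with lines}\label{sect:4.3}
Put $J=\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$ and $U_s=\mathbf1+sJ$. Note that $\tr(JM)=M_{21}$ for any matrix $M$.

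\begin{proposition}\label{bad}
Exclude the exceptional case, and let $\rho\in F_t$ with $R_P(t)=0$. If $\rho$ is irreducible, or if $P$ contains a separating curve, then $\rho$ lies on a line in $F_t$.
\end{proposition}

\begin{proof}
In each of three cases we build a family $\rho_s$, polynomial in $s\in\CC$, with $\rho_0=\rho$ and with constant character on every pants. Such a family gives a morphism $\A^1\to F_t$, and we must check that it is nonconstant.

\smallskip
\emph{Case 1. A curve $a$ of $P$ separates $\Sigma$ into $S$ and $S'$, and $\rho|S$ is reducible.}
Let $\alpha$ be a loop along $a$. Every upper triangular representation $\sigma$ of $\pi_1S$ lies in a family of representations
\begin{equation}\label{cocycle}
\sigma_s(\gamma)=\sigma(\gamma)+s\,\xi(\gamma)J,\qquad\xi:\pi_1S\to\CC,\quad\xi\not\equiv0,\quad\xi(\alpha)=0.
\end{equation}
Indeed, $\pi_1S$ is free on at least two generators. Once their diagonal entries are fixed, the upper right entry of any word is a linear form in their upper right entries, and $\xi(\alpha)=0$ is a single linear condition. The same holds for $S'$, and for lower triangular representations.

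We may represent our point by a $\rho$ that is upper triangular on $S$ but not on $S'$. If the point is irreducible, conjugation achieves this. If it is reducible, start from a diagonal representative and deform it on $S'$ by the lower triangular form of \eqref{cocycle}. The result is lower triangular with the same diagonal, so it has the same character.

Now deform $\rho|S$ by \eqref{cocycle} and keep $\rho|S'$. For $\gamma\in\pi_1S$ and $\gamma'\in\pi_1S'$,
\[
\tr\rho_s(\gamma\gamma')=\tr\rho(\gamma\gamma')+s\,\xi(\gamma)\,\rho(\gamma')_{21},
\]
and this is nonconstant for suitable $\gamma,\gamma'$.

\smallskip
From now on suppose that Case 1 does not apply. Then $\rho$ is irreducible, by the hypothesis of the proposition.

\smallskip
\emph{Case 2. A curve $a$ of $P$ has trace $\pm2$.}
Use the notation of Section \ref{sect:2.3}. Conjugate so that $\rho(\alpha)$ is upper triangular. It then commutes with $U_s$, and we let $\rho_s$ be the twist of $\rho$ by $U_s$. If $a$ is nonseparating, then
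\[
\tr\rho_s(\beta\gamma)=\tr\rho(\beta\gamma)+s\,\rho(\beta\gamma)_{21}\qquad(\gamma\in\pi_1S).
\]
The elements $\beta\gamma$ generate $\pi_1\Sigma$ and $\rho$ is irreducible, so one of these traces is nonconstant. If $a$ is separating, then $\rho|S$ and $\rho|S'$ are irreducible. Were the character constant, (F1) would give $\rho_1=h\rho h^{-1}$ with $h\in\SL_2(\CC)$. Schur's lemma on $S$ gives $h=\pm\mathbf1$, and on $S'$ it gives $h=\pm U_1$, a contradiction.

\smallskip
\emph{Case 3. No $t_i$ equals $\pm2$.}
Since $R_P(t)=0$, the restriction of $\rho$ to some pants $Y$ is reducible. Write $\pi_1Y=\langle\alpha,\gamma\rangle$ with $\alpha$ along a curve of $P$. Choose a basis in which $\rho|Y$ is upper triangular and $\rho(\alpha)$ is diagonal. Deform $\rho|Y$ by
\[
\sigma_s(\alpha)=\rho(\alpha),\qquad\sigma_s(\gamma)=\rho(\gamma)+sJ.
\]
Let $\zeta\in\pi_1Y$ go around a boundary curve of $Y$ that comes from $P$. The diagonal entries $\mu,\mu^{-1}$ of $\rho(\zeta)$ are distinct, so for some constant $b$ we have
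\[
\sigma_s(\zeta)=\rho(\zeta)+bsJ=U_r\,\rho(\zeta)\,U_r^{-1},\qquad r=\frac{bs}{\mu^{-1}-\mu}.
\]
These matrices $U_r$ identify $\sigma_s$ with $\rho|Y$ along each such boundary curve, polynomially in $s$. Composing them with the original gluing isomorphisms gives a family $\rho_s$ that equals $\sigma_s$ on $Y$ and is unchanged on the other pants. The image of $\sigma_s$ is abelian for exactly one value of $s$, so the $\rho_s$ are not all conjugate. By (F1), the character is nonconstant.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sect:4.4}
Let $Z_P\subseteq X_k$ be the zero set of $R_P\circ\tr_P$, and put $Z=\bigcup_{P\in\Pcal}Z_P$. This is a closed subvariety, and $\Gamma\cdot Z$ is the union of the $Z_P$ over all pants decompositions.

\smallskip
\emph{The subvariety $Z$ is proper.}
A factor $\Delta_Y$ of $R_P$ is monic in $t_i$ if exactly one boundary curve of $Y$ comes from $a_i$. If there is no such $i$, then $(g,n)=(1,1)$ and $\Delta_Y=(2-k)(t^2-k-2)$, and we omitted this factor when $k=2$. So $R_P(t)\neq0$ for some $t$. The fiber $F_t$ is nonempty: by (F2) each pants carries a local system with the required traces, and these can be glued because matrices in $\SL_2(\CC)$ with the same trace $t_i\neq\pm2$ are conjugate. Hence $Z_P\neq X_k$ for each $P$, and $Z\neq X_k$ by (F3).

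\smallskip
\emph{The subvariety $Z$ is parabolic.}
In the exceptional case, \eqref{conic} shows that $Z$ is the union of the two lines $F_{\pm2}=\{y=\pm z\}$. Otherwise, each irreducible point of $Z_P$ lies on a line in $Z_P$, by Proposition \ref{bad}. If there is a reducible point, then $(g,n)\neq(1,1)$ by (F2). Such a point lies in every $Z_P$, so we may apply Proposition \ref{bad} to a $P\in\Pcal$ that contains a separating curve.

\smallskip
\emph{Every line lies in $\Gamma\cdot Z$.}
A nonconstant morphism $\varphi:\A^1\to X_k$ defines a $\CC(s)$-point of $X$. By (F1) and the Nullstellensatz, it lifts to a representation over a finite extension $K$ of $\CC(s)$. Choose a discrete valuation of $K$ above $s=\infty$. The boundary traces are constant, so Corollary \ref{traces}(2) gives a $P$ for which the coordinates of $\tr_P\circ\varphi$ have no pole at infinity. Being polynomials, they are constant. Thus the line lies in a fiber $F_t$, and $R_P(t)=0$ by Proposition \ref{good}. This completes the proof of part (2).

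\smallskip
\emph{Finiteness.}
Let $k\in\Z^n$. By Corollary \ref{traces}(1), every point of $X_k(\Z)$ is $\Gamma$-equivalent to a point of a fiber $\tr_P^{-1}(t)$ with $P\in\Pcal$ and with $t\in\Z^d$ bounded in terms of $g,n,k$. There are finitely many such fibers. Those with $R_P(t)=0$ lie in $Z$, so all their points are degenerate. The integral points of each of the others lie in finitely many $\Gamma$-orbits, by Proposition \ref{good}. This proves part (1).\qed

\section{Further remarks}\label{sect:5}

\subsection{Degenerate points}
We have shown that the degenerate locus is $\bigcup_PZ_P$. In other words, a point is degenerate exactly when it has trace $\pm2$ on an essential curve or, outside the exceptional case, is reducible on one of the pants of some pants decomposition. This recovers the characterization in \cite[Theorem 1.1]{W2}.

\subsection{Explicit descent}
Condition \eqref{minimal} was applied only to the two moves in Lemma \ref{long}. One may therefore start from any admissible pair and perform these moves as long as one of them lowers $L$ by at least $\delta$. This stops after finitely many steps, so the proof of Theorem \ref{short} is itself a descent. The bound it gives in Corollary \ref{traces}(1) is $1+(e^{2N}(1+T))^{(2N)^d}$, which we have not tried to optimize.

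\end{document}
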